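# A matrix-unit proof of the congruence-simplicity theorem for Steinberg algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nam and Zumbrägel proved that the Steinberg algebra of a Hausdorff ample groupoid over a commutative semiring is congruence-simple exactly when the groupoid is minimal and effective and the semiring is a field or the Boolean semifield. We give a short proof from the definitions, modelled on the proof that a matrix algebra is simple. One argument covers all coefficient semirings, commutative or not, and no earlier simplicity or uniqueness theorem is used.

## 1. Introduction

Throughout, groupoids are nonempty and semirings have $1\neq0$. The Boolean semifield is $\mathbb B=\{0,1\}$, with $1+1=1$.

**Theorem A** (Nam–Zumbrägel [6, Theorem 3.5]). *Let $G$ be a Hausdorff ample groupoid and $S$ a commutative semiring. The Steinberg algebra $A_S(G)$ is congruence-simple if and only if $S$ is a field or $\mathbb B$, and $G$ is minimal and effective.*

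We prove the following more general form.

**Theorem B.** *Let $G$ be a Hausdorff ample groupoid and $S$ any semiring. Then $A_S(G)$ is congruence-simple if and only if $S$ is congruence-simple and $G$ is minimal and effective.*

Theorem A follows because the congruence-simple commutative semirings are the fields and $\mathbb B$. This fact is due to Mitchell and Fenoglio [5], and we include a proof (Lemma 3).

### Earlier proofs

Theorem A was proved over $\mathbb C$ by Brown, Clark, Farthing and Sims [2], and over all fields by Clark and Edie-Michell [3] and by Steinberg [11]. Other proofs over fields go through skew inverse semigroup rings [1, 9] or inverse semigroup algebras [12].

The most direct proof I know over fields is Steinberg's. It translates an element of an ideal so that its support meets the unit space, and splits the result into its parts on and off that space. It then removes the second part using a separate topological result, [2, Lemma 3.1], on displacing compact sets of non-units.

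For sufficiency, [6] quotes the field case and gives a second argument for $\mathbb B$. That argument combines the steps above with disjoint normal forms and the natural order of an idempotent semiring. For necessity, [6] proves a universal property of $A_S(G)$ and uses it to construct three homomorphisms.

The sequel [7] allows non-Hausdorff groupoids, and again quotes the field case. Following Nekrashevych [8], its Boolean argument shrinks a neighbourhood of a unit with trivial isotropy, one bisection at a time. This does not give all of Theorem A, since a minimal effective Hausdorff ample groupoid may have no such unit [12].

### What is new

Congruences on a matrix semiring are controlled by two identities for matrix units:
$$e_{ii}\,f\,e_{jj}=f_{ij}\,e_{ij},\qquad e_{kl}=e_{ki}\,e_{ij}\,e_{jl}.$$
Lemmas 1 and 2 are their groupoid versions. The resulting proof is simpler in three ways.

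1. **Coefficients are extracted where they lie.** Lemma 1 follows directly from the definition of effectiveness. It replaces the translation, the splitting, the normal forms and [2, Lemma 3.1]. This shortens the proof even over a field.
2. **There are no cases according to $S$.** We cut two congruent functions down simultaneously and obtain a congruence on $S$. Neither subtraction nor an order is needed.
3. **One explicit congruence gives all three necessary conditions.** No universal property or restricted groupoid is needed.

Several ingredients are borrowed. Lemma 2 is the covering argument of [2, Proposition 4.5]. The matrices in Section 4 are the orbit representation of [2, 11], which we read modulo a congruence on $S$. In Lemma 1, treating one bisection at a time has a precedent in [7, 8], and the use of $C^{-1}B$ has an inverse semigroup counterpart in [12, Lemma 2.1]. All of these steps are proved below.

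## 2. Definitions

A *congruence* is an equivalence relation compatible with addition and multiplication. A semiring, possibly without identity, is *congruence-simple* if it is nonzero and its only congruences are equality and the universal relation.

Let $G$ be an ample groupoid, with unit space $X$ and range and source maps $r,s$. Thus $X$ is locally compact, Hausdorff and open in $G$, and $r,s$ are local homeomorphisms. A *slice* is a compact open bisection, that is, a compact open set on which $r$ and $s$ are injective. Slices form a base for the topology. Products and inverses of slices are slices [10, Proposition 2.2.4], with $BB^{-1}=r(B)$ and $B^{-1}B=s(B)$. We write
$$e=(r,s)\colon G\to X\times X.$$

A *loop* is an arrow $\gamma$ with $r(\gamma)=s(\gamma)$. The groupoid is *effective* if no nonempty open set consists of non-unit loops. It is *minimal* if the only open invariant subsets of $X$ are $\varnothing$ and $X$. Equivalently, every orbit is dense, because the smallest invariant set containing an open set $U\subseteq X$ is the open set $r(s^{-1}(U))$.

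The *Steinberg algebra* $A=A_S(G)$ consists of the functions $G\to S$ that are finite sums $\sum a_i1_{B_i}$, with $a_i\in S$ and $B_i$ slices. Addition is pointwise, and
$$(fg)(\gamma)=\sum_{\alpha\beta=\gamma}f(\alpha)g(\beta).$$
The sum is finite, since a function in $A$ is nonzero at only finitely many arrows with a given range or a given source. For slices $B,C$ and compact open sets $U,V\subseteq X$, the definition gives
$$(a1_B)(b1_C)=ab\,1_{BC},\tag{1}$$
$$(1_Uf1_V)(\gamma)=1_U(r(\gamma))\,f(\gamma)\,1_V(s(\gamma)).\tag{2}$$

## 3. Sufficiency

**Lemma 1.** *Let $G$ be effective and $f,g\in A$. Every nonempty open subset of $G$ contains a nonempty slice $D$ on which $f$ and $g$ take constant values $a$ and $b$, and such that*
$$1_{r(D)}\,f\,1_{s(D)}=a1_D,\qquad 1_{r(D)}\,g\,1_{s(D)}=b1_D.$$

*Proof.* Say that a nonempty slice $D$ *isolates* a function if the function is constant on $D$ and vanishes at every other arrow from $s(D)$ to $r(D)$. By (2), we need a slice that isolates both $f$ and $g$.

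If $D$ isolates some functions, it isolates their linear combinations. So does every nonempty slice $D'\subseteq D$, because an arrow of $D$ with source in $s(D')$ lies in $D'$. Now $f$ and $g$ are combinations of finitely many functions $1_C$, and we may shrink once for each of them. It therefore suffices to show that, for slices $B\ne\varnothing$ and $C$, some $D\subseteq B$ isolates $1_C$.

If $B$ meets $C$, any nonempty slice $D\subseteq B\cap C$ works, since $C$ isolates $1_C$.

Suppose $B\cap C=\varnothing$. If $e(B)\subseteq e(C)$, then $C^{-1}B$ consists of the loops $\gamma^{-1}\beta$, where $\beta\in B$ and $\gamma$ is the arrow of $C$ with the same endpoints. None of these is a unit, since $\gamma\neq\beta$. As $C^{-1}B$ is nonempty and open, this contradicts effectiveness.

Hence some point of $e(B)$ lies outside $e(C)$. The set $e(C)$ is compact, so it is closed in $X\times X$, and this point has an open neighbourhood $U\times V$ that misses $e(C)$. Take a nonempty slice $D\subseteq B\cap e^{-1}(U\times V)$. Then $1_C$ vanishes at every arrow from $s(D)$ to $r(D)$, so $D$ isolates it. ∎

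**Lemma 2.** *Let $G$ be minimal and $D$ a nonempty slice. Every slice $E$ is a finite disjoint union of sets $P_iDQ_i$, where the $P_i$ and $Q_i$ are slices.*

*Proof.* Orbits are dense, so each point of $r(E)$ is the range of an arrow with source in $r(D)$. This arrow lies in a slice $P$ with $s(P)\subseteq r(D)$ and $r(P)\subseteq r(E)$. By compactness, the ranges of finitely many such slices $P_1,\dots,P_n$ cover $r(E)$. Replacing $P_i$ by $\bigl(r(P_i)\setminus\bigcup_{j<i}r(P_j)\bigr)P_i$, we may assume that these ranges are disjoint. Put $Q_i=D^{-1}P_i^{-1}E$. Then the sets
$$P_iDQ_i=P_i\,r(D)\,P_i^{-1}E=r(P_i)E$$
partition $E$. ∎

**Proof of sufficiency in Theorem B.** Let $G$ be minimal and effective, and let $\sim$ be a congruence on $A$. For $a,b\in S$ define
$$a\mathrel\theta b\iff a1_E\sim b1_E\ \text{ for every slice }E.\tag{3}$$
This is a congruence on $S$. Indeed, we may add $c1_E$ to both sides, or multiply them by $c1_{r(E)}$ on the left or by $c1_{s(E)}$ on the right. We claim that
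$$\text{if } f\sim g,\text{ then every nonempty open set contains some }\delta\text{ with } f(\delta)\mathrel\theta g(\delta).\tag{4}$$
Apply Lemma 1 to the open set. Multiplying $f\sim g$ by $1_{r(D)}$ and $1_{s(D)}$ gives $a1_D\sim b1_D$. For any slice $E$, Lemma 2 and (1) then give
$$a1_E=\sum_i1_{P_i}(a1_D)1_{Q_i}\ \sim\ \sum_i1_{P_i}(b1_D)1_{Q_i}=b1_E.$$
So $a\mathrel\theta b$, and any $\delta\in D$ satisfies (4).

Now suppose that $S$ is congruence-simple and that $f\sim g$ for some $f\ne g$. Since $G$ is Hausdorff, slices are clopen. Thus $f$ and $g$ are locally constant, and the nonempty set $\{f\neq g\}$ is open. By (4), $\theta$ relates two distinct elements, so it is universal. Hence $c1_E\sim0$ for all $c$ and $E$. Every element of $A$ is a sum of such functions, so $\sim$ is universal. As $A\ne0$, it is congruence-simple. ∎

## 4. Necessity

**Proof of necessity in Theorem B.** Let $A$ be congruence-simple. Take any orbit $O\subseteq X$ and any non-universal congruence $\theta$ on $S$ (equality is one). Then $\theta$ does not relate $1$ to $0$. To each $f\in A$ attach the $O\times O$ matrix
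$$\hat f(x,y)=\sum_{e(\gamma)=(x,y)}f(\gamma).$$
Each row and column has finitely many nonzero entries. The map $f\mapsto\hat f$ is additive. Grouping composable pairs of arrows by their middle unit gives
$$\widehat{fg}(x,z)=\sum_{y\in O}\hat f(x,y)\,\hat g(y,z).$$
Therefore
$$f\equiv g\iff \hat f(x,y)\mathrel\theta\hat g(x,y)\ \text{ for all }x,y\in O$$
defines a congruence on $A$.

Choose a compact open set $U\subseteq X$ containing a point $x\in O$. Then $\widehat{1_U}(x,x)=1$, so $1_U\not\equiv0$. Hence $\equiv$ is equality. This has three consequences.

- If $a\mathrel\theta b$, then $a1_U\equiv b1_U$, so $a=b$. Since $\theta$ was arbitrary, $S$ is congruence-simple.
- If a compact open set $V\subseteq X$ misses $O$, then $1_V\equiv0$, so $V=\varnothing$. Since $O$ was arbitrary, $G$ is minimal.
- If a slice $B$ consists of loops, then $1_B\equiv1_{s(B)}$, so $B=s(B)\subseteq X$. Thus $G$ is effective. ∎

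## 5. Commutative coefficients

**Lemma 3** (Mitchell–Fenoglio). *A commutative semiring $S$ is congruence-simple if and only if it is a field or is isomorphic to $\mathbb B$.*

*Proof.* Congruences on a ring correspond to ideals, so a commutative ring is congruence-simple exactly when it is a field. The semiring $\mathbb B$ is congruence-simple because it has two elements.

Let $S$ be congruence-simple and not a ring. The elements having an additive inverse form an additive group $N\neq S$, and $SN\subseteq N$. The relation $x\in y+N$ is thus a congruence in which the class of $0$ is $N$. It must be equality, so $N=\{0\}$. That is, $x+y=0$ forces $x=y=0$.

For $a\neq0$, the relation $ax=ay$ is a congruence that separates $1$ from $0$. It too must be equality, so $ax=0$ forces $x=0$.

These two facts say that the surjection $S\to\mathbb B$ sending $0$ to $0$ and everything else to $1$ is a homomorphism. Its fibres form a non-universal congruence, so it is injective. ∎

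Theorem B and Lemma 3 together prove Theorem A.

## 6. Two by-products

This section is not needed for Theorems A and B. The same proof determines all congruences on $A$, for any $S$. For commutative rings, the next statement is a special case of the description of ideals in [4].

**Corollary 4.** *Let $G$ be a minimal effective Hausdorff ample groupoid and $S$ any semiring. Then $S$ and $A$ have isomorphic congruence lattices. A congruence $\theta$ on $S$ corresponds to the relation "$f(\gamma)\mathrel\theta g(\gamma)$ for all $\gamma\in G$".*

*Proof.* This pointwise relation is a congruence, and (3) recovers $\theta$ from it. Both constructions preserve inclusion.

Conversely, let $\sim$ be a congruence on $A$ and define $\theta$ by (3). If $f\sim g$, the set where $f$ and $g$ are not $\theta$-related is open, so it is empty by (4). Now suppose that $f$ and $g$ are pointwise $\theta$-related. Since slices are clopen, we can write $f=\sum a_i1_{E_i}$ and $g=\sum b_i1_{E_i}$ with the same disjoint nonempty slices $E_i$. Then $a_i\mathrel\theta b_i$ for each $i$, so $f\sim g$. ∎

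The proof of Theorem B used the Hausdorff property of $G$, as opposed to that of $X$, only to see that $\{f\ne g\}$ has nonempty interior when $f\neq g$. It therefore also gives a criterion for non-Hausdorff groupoids. Such criteria are known over fields [12], and over semifields when $G$ is second countable [7].

**Corollary 5.** *Let $G$ be any ample groupoid with Hausdorff unit space, and $S$ any semiring. Then $A$ is congruence-simple if and only if $S$ is congruence-simple, $G$ is minimal and effective, and any two functions in $A$ that agree on a dense set are equal.*

*Proof.* The last condition says that $\{f\ne g\}$ has nonempty interior whenever $f\ne g$. So Section 3 gives sufficiency, and Section 4 gives the necessity of the other conditions.

Suppose $A$ is congruence-simple. Write $f\approx g$ if $Z=\{f\ne g\}$ is nowhere dense. This is an equivalence relation compatible with addition. For a slice $B$, the functions $(c1_B)f$ and $(c1_B)g$ agree outside $BZ$. Left multiplication by $B$ is a homeomorphism between the open sets $r^{-1}(s(B))$ and $r^{-1}(r(B))$, so $BZ$ is nowhere dense whenever $Z$ is. The same holds on the right. Thus $\approx$ is a congruence. Since $1_B\not\approx0$ for $B\ne\varnothing$, it is equality.

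Finally, let $f$ and $g$ agree on a dense set. By Lemma 1, every nonempty open set contains a nonempty slice on which both are constant, and hence equal. So $f\approx g$, and therefore $f=g$. ∎

For non-Hausdorff groupoids, our "effective" is usually called *topologically free*, and "effective" means that every open set of loops lies in $X$. Section 4 proves this stronger property, so Corollary 5 holds with either meaning.

## References

1. V. Beuter, D. Gonçalves, J. Öinert and D. Royer, *Simplicity of skew inverse semigroup rings with applications to Steinberg algebras and topological dynamics*, arXiv:1708.04973.
2. J. Brown, L. O. Clark, C. Farthing and A. Sims, *Simplicity of algebras associated to étale groupoids*, Semigroup Forum 88 (2014); arXiv:1204.3127.
3. L. O. Clark and C. Edie-Michell, *Uniqueness theorems for Steinberg algebras*, Algebr. Represent. Theory 18 (2015); arXiv:1403.4684.
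4. L. O. Clark, C. Edie-Michell, A. an Huef and A. Sims, *Ideals of Steinberg algebras of strongly effective groupoids, with applications to Leavitt path algebras*, arXiv:1601.07238.
5. S. S. Mitchell and P. B. Fenoglio, *Congruence-free commutative semirings*, Semigroup Forum 37 (1988).
6. T. G. Nam and J. Zumbrägel, *On Steinberg algebras of Hausdorff ample groupoids over commutative semirings*, arXiv:2004.00889.
7. T. G. Nam and J. Zumbrägel, *Congruence-simplicity of Steinberg algebras of non-Hausdorff ample groupoids over semifields*, arXiv:2109.01555.
8. V. Nekrashevych, *Growth of étale groupoids and simple algebras*, Internat. J. Algebra Comput. 26 (2016).
9. P. Nystedt, *Simplicity of algebras via epsilon-strong systems*, arXiv:1805.11955.
10. A. L. T. Paterson, *Groupoids, Inverse Semigroups, and their Operator Algebras*, Birkhäuser, 1999.
11. B. Steinberg, *Simplicity, primitivity and semiprimitivity of étale groupoid algebras with applications to inverse semigroup algebras*, J. Pure Appl. Algebra 220 (2016); arXiv:1408.6014.
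12. B. Steinberg and N. Szakács, *Simplicity of inverse semigroup and étale groupoid algebras*, Adv. Math. 380 (2021); arXiv:2006.13787.
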